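\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\A}{{\bf A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Period of the Ikeda lift for $U(m,m)$]
{A short proof of the period formula for the Ikeda lift for $U(m,m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an imaginary quadratic field with Kronecker character $\chi$, and let
$I_m(f)$ be the Ikeda lift of an elliptic primitive form $f$ to the Hermitian
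modular group of degree $m$ over $K$. Katsurada, settling a conjecture of Ikeda,
evaluated the period $\langle I_m(f),I_m(f)\rangle$ by means of the adjoint
$L$-function of $f$ and its twist by $\chi$. We give a short proof of his formula,
for every $K$ and $m$ and with the exact constant. The Euler factors of the
Rankin-Selberg series of $I_m(f)$ are needed at one point only, and at that point
they are given by Parseval's identity for the Fourier series which defines the
local Siegel series.
\end{abstract}

\maketitle

\section{Introduction}

When a modular form in several variables is a lift of an elliptic modular form $f$,
one expects its Petersson norm, or period, to be a product of $L$-values attached
to $f$. Such formulas are known for the Saito-Kurokawa lift \cite{KS}, for the
Duke-Imamoglu-Ikeda lift \cite{KK}, and for the lift to $E_{7,3}$ \cite{KKY}.
Period formulas are also a basic tool for producing congruences between lifts and
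other eigenforms (see for example \cite{Klo}). This paper deals with the
Hermitian case.

Let $K$ be the imaginary quadratic field of discriminant $-D$, with Kronecker
character $\chi$. Ikeda \cite{Ik} attached a Hermitian cusp form $I_m(f)$ of degree
$m$ and weight $2k+2n$ to a primitive form $f$, which has weight $2k+1$, level $D$
and character $\chi$ if $m=2n$, and weight $2k$ and level one if $m=2n+1$. The
result to be proved (Theorem 2.1) has the following shape:

\medskip
{\it The period of $I_m(f)$ is an explicit elementary multiple of
$$\prod_{i=1}^m L(i,f,\Ad,\chi^{i-1})\prod_{i=2}^m L(i,\chi^i).$$}

Ikeda conjectured this in \cite{Ik}, and deduced the case $m=2$ from the work of
Sugano. The general case, with the power of $D$ corrected, is due to Katsurada
\cite{Kat2}. He obtains the period from the residue of the Rankin-Selberg series
$R(s,I_m(f))$, and determines that series for all $s$. This takes a long local
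computation, which passes through power series of Andrianov type, the standard
$L$-function of an Eisenstein series, $q$-identities, and the Koecher-Maass series
found in \cite{Kat1}, and in which split, inert and ramified primes are
distinguished. Recently Higashitani \cite{Hi} extended the formula to CM fields
for odd $m$. He computes the Euler factors by relating special values of the
Siegel series to local densities, and then reducing to Koecher-Maass integrals and
zeta integrals.

We keep the global frame of \cite{Kat2}, namely the Rankin-Selberg method followed
by a mass formula, but we do not determine the Euler factors as functions of $s$.
At the pole, the factor at $p$ is essentially the mean square of the Siegel series
$b_p(T,\cdot)$ over all semi-integral matrices $T$. By its very definition the
Siegel series is a Fourier series in $T$, and Parseval's identity gives
$$\int|b_p(T,s)|^2\,dT=b_p(0,2m)\qquad({\rm Re}(s)=m).$$
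The right-hand side is a classical product. The adjoint $L$-factors come from the
elementary factor which is removed from $b_p(T,s)$ in the definition of the lift.
This argument is the same at all primes. By positivity, the same identity also
supplies the estimate which allows us to pass to the limit in the Euler product.
In exchange for the shortcut we use the Ramanujan bound for $f$, and we do not
recover Katsurada's formula for $R(s,I_m(f))$ away from the pole.

The principle that a local Rankin-Selberg factor at the pole is an invariant inner
product is familiar for generic representations (cf. \cite{JS}, \cite{LM}). For
$m=1$ our identity is the usual computation of the norm in the Kirillov model. We
are not aware of an earlier use of it for the period of the Ikeda lift.

In Section 2 we state the theorem, together with the basic facts on $f$ and on the
Siegel series which we quote. In Section 3 we express the period as a residue, and
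in Section 4 we write $R(s,I_m(f))$ as a finite sum of Euler products. These two
sections correspond to Sections 3 and 4 of \cite{Kat2}. Their methods are standard,
and we give the proofs in order to fix the constants. Section 5 contains the new
step, and Section 6 completes the proof. No result of \cite{Kat1}, \cite{Kat2} or
\cite{Hi} is used.

\medskip
{\bf Notation.} The unit group of a ring $A$ is $A^*$. Let $\OO$ be the ring of
integers of $K$, and put $K_p=K\otimes\Q_p$ and $\OO_p=\OO\otimes\Z_p$. For
matrices we write $g^*={}^t\bar g$ and $T[g]=g^*Tg$, and $\Her_m$ stands for the
Hermitian matrices of size $m$. Let $\LL\subset\Her_m(K)$ be the lattice of
semi-integral matrices, that is, the dual of $\Her_m(\OO)$ under $\tr(TS)$. It
consists of the Hermitian matrices with diagonal entries in $\Z$ and other entries
in $(\sqrt{-D})^{-1}\OO$. Let $\LL^+$ be the set of its positive definite elements,
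and put $\LL_p=\LL\otimes\Z_p$. We write ${\bf e}(x)=\exp(2\pi\sqrt{-1}x)$, and
${\bf e}_p$ for the character of $\Q_p$ which agrees with ${\bf e}$ on $\Z[1/p]$.
The Hilbert symbol is $(\ ,\ )_p$, and $\A_f$ is the ring of finite adeles of $\Q$.

Throughout, $\chi^i$ means $\chi$ for odd $i$ and the trivial character modulo $1$
for even $i$. Thus $\chi^i(p)=1$ for even $i$, even if $p\mid D$. A subscript $p$
on an Euler product denotes its factor at $p$.

\section{The Hermitian Ikeda lift and its period}

Let $m$ be a positive integer and put $n=[m/2]$. The Hermitian modular group
$$\varGamma=\{M\in GL_{2m}(\OO)\mid J[M]=J\},\qquad
J=\begin{pmatrix}0&-1_m\\1_m&0\end{pmatrix},$$
acts on ${\mathfrak H}_m=\{Z=X+\sqrt{-1}Y\mid X,Y\in\Her_m(\C),\ Y>0\}$. On
$\Her_m(\C)$ we use the Lebesgue measure in the coordinates $x_{ii}$ and
${\rm Re}(x_{ij})$, ${\rm Im}(x_{ij})$ $(i<j)$. The period of a cusp form $F$ of
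even weight $\kappa$ and character $\det^{-\kappa/2}$ for $\varGamma$ is
$$\langle F,F\rangle=\int_{\varGamma\backslash{\mathfrak H}_m}
|F(Z)|^2(\det Y)^{\kappa-2m}\,dXdY.$$

For $S\in\Her_m(K_p)$ the number $\mu_p(S)=[S\OO_p^m+\OO_p^m:\OO_p^m]^{1/2}$ is an
integral power of $p$. The Siegel series of $T\in\LL_p$ is the formal power series
in $p^{-s}$ given by
$$b_p(T,s)=\sum_{S\in\Her_m(K_p)/\Her_m(\OO_p)}{\bf e}_p(\tr(TS))\,\mu_p(S)^{-s}.$$
We quote two formulas of Shimura (\cite[\S\S13--15]{Sh1}, in particular
Theorem 13.6). If $\det T\ne0$, then
\begin{equation}\label{S1}
b_p(T,s)=F_p(T,p^{-s})\prod_{i=1}^m(1-\chi^{i-1}(p)p^{i-1-s})
\end{equation}
with a polynomial $F_p(T,X)$ whose constant term is $1$. For $T=0$ one has the
Gindikin-Karpelevich product
\begin{equation}\label{S2}
b_p(0,s)=\prod_{i=1}^m\frac{1-\chi^{i-1}(p)p^{i-1-s}}{1-\chi^{i-1}(p)p^{2m-i-s}}.
\end{equation}
Put $\gamma(T)=(-D)^n\det T$, and for $\det T\ne0$ put
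$$\widetilde F_p(T,X)=X^{-\ord_p\gamma(T)}F_p(T,p^{-m}X^2).$$
We also quote the functional equation (\cite[\S\S2--3]{Ik})
\begin{equation}\label{S3}
\widetilde F_p(T,X^{-1})=(-D,\gamma(T))_p^{m-1}\,\widetilde F_p(T,X).
\end{equation}
The lowest term of $\widetilde F_p(T,X)$ is $X^{-\ord_p\gamma(T)}$, so \eqref{S3}
determines the highest term. It follows that $\gamma(T)\in\Z_p$, and that
\begin{equation}\label{small}
\widetilde F_p(T,X)=\begin{cases}
1&\text{if }\ord_p\gamma(T)=0,\\
X^{-1}+\chi^{m-1}(p)X&\text{if }\ord_p\gamma(T)=1\text{ and }p\nmid D.
\end{cases}
\end{equation}

Let $k$ be a non-negative integer. If $m=2n$, put $l=2k+1$ and let $f$ be a
primitive form in ${\mathfrak S}_l(\varGamma_0(D),\chi)$. If $m=2n+1$, put $l=2k$
and let $f$ be a primitive form in ${\mathfrak S}_l(SL_2(\Z))$. In both cases put
$$\kappa=2k+2n=l+m-1.$$
Write $f(z)=\sum_{N\ge1}\lambda_f(N)N^{(l-1)/2}{\bf e}(Nz)$, and choose $\alpha_p$
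with
$$\alpha_p+\chi^{m-1}(p)\alpha_p^{-1}=\lambda_f(p).$$
For even $m$ and $p\mid D$ this means $\alpha_p=\lambda_f(p)$. We have
\begin{equation}\label{Ram}
|\alpha_p|=1\quad\text{for all }p,
\end{equation}
by \cite{De} and \cite{DS} at primes not dividing the level, and by
\cite[Theorem 4.6.17]{Mi} at the others. Put
$W_p(T)=\widetilde F_p(T,\alpha_p^{-1})$. Ikeda's theorem \cite{Ik} says that
$$I_m(f)(Z)=\sum_{T\in\LL^+}|\gamma(T)|^{(l-1)/2}\prod_pW_p(T)\ {\bf e}(\tr(TZ))$$
is a cusp form of weight $\kappa$ and character $\det^{-\kappa/2}$ for $\varGamma$.

Define $L(s,f,\Ad,\chi^i)$ as the Euler product with
\begin{align*}
L_p(s,f,\Ad,\chi^i)^{-1}={}&(1-\chi^i(p)p^{-s})\\
&\times(1-\chi^{m-1+i}(p)\alpha_p^2p^{-s})(1-\chi^{m-1+i}(p)\alpha_p^{-2}p^{-s}),
\end{align*}
and write $L(s,f,\Ad)$ for it when $i$ is even. By our convention on $\chi^i$, this
agrees with the definition in \cite{Kat2} at every prime. With
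$\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$, put
\begin{align*}
\widetilde\Lambda(s,\chi^i)&=\Gamma_\C(s)L(s,\chi^i),\\
\widetilde\Lambda(s,f,\Ad,\chi^i)&=\Gamma_\C(s)\Gamma_\C(s+l-1)L(s,f,\Ad,\chi^i).
\end{align*}

Let $Q_D$ be the set of primes dividing $D$, and write
$\chi=\prod_{q\in Q_D}\chi_q$ with $\chi_q$ of $q$-power conductor. For
$Q\subset Q_D$ put $\chi_Q=\prod_{q\in Q}\chi_q$ and
$\chi'_Q=\chi_{Q_D\setminus Q}$. When $m$ is even, the space
${\mathfrak S}_l(\varGamma_0(D),\chi)$ contains a primitive form $f_Q$ with
\begin{equation}\label{fQ}
\lambda_{f_Q}(p)=\chi_Q(p)\lambda_f(p)\quad(p\notin Q),\qquad
\lambda_{f_Q}(p)=\chi'_Q(p)\overline{\lambda_f(p)}\quad(p\in Q)
\end{equation}
(cf. \cite[Theorem 4.6.16]{Mi}), and we put
$$\eta_n(f)=\sum_{Q\subset Q_D,\ f_Q=f}\chi_Q((-1)^n).$$

\begin{theorem}[{Katsurada \cite[Theorem 2.1]{Kat2}}]\label{main}
{\rm(1)} If $m=2n$, then
\begin{align*}
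\langle I_m(f),I_m(f)\rangle={}&2^{-4nk-4n^2-4n+2}D^{2nk+5n^2-3n/2-1/2}\,\eta_n(f)\\
&\times\prod_{i=1}^{m}\widetilde\Lambda(i,f,\Ad,\chi^{i-1})
\prod_{i=2}^{m}\widetilde\Lambda(i,\chi^i).
\end{align*}
{\rm(2)} If $m=2n+1$, then
\begin{align*}
\langle I_m(f),I_m(f)\rangle={}&2^{-2(2n+1)k-4n^2-6n}D^{2nk+5n^2+5n/2}\\
&\times\prod_{i=1}^{m}\widetilde\Lambda(i,f,\Ad,\chi^{i-1})
\prod_{i=2}^{m}\widetilde\Lambda(i,\chi^i).
\end{align*}
\end{theorem}

We treat the two cases together. Let ${\mathcal Q}$ be the set of all subsets of
$Q_D$ if $m$ is even. If $m$ is odd, let ${\mathcal Q}=\{\emptyset\}$,
$f_\emptyset=f$ and $\eta_n(f)=1$.

\section{Residue of the Rankin-Selberg series}

Put
$$\Gamma_m(s)=\pi^{m(m-1)/2}\prod_{i=0}^{m-1}\Gamma(s-i),\qquad
\Delta=\prod_{i=m+1}^{2m}L(i,\chi^i),$$
and let $v=(\sqrt D/2)^{m(m-1)/2}$ be the volume of $\Her_m(\C)/\Her_m(\OO)$.
Recall the gamma integral
\begin{equation}\label{gamma}
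\int_{Y>0}e^{-\tr(TY)}(\det Y)^{s-m}\,dY=\Gamma_m(s)(\det T)^{-s}\qquad(s>m-1),
\end{equation}
which holds whenever $T+T^*>0$. Let $\varGamma_\infty$ be the subgroup of
$\varGamma$ on which the lower left block vanishes, and put
$$E(Z,s)=(\det Y)^s\sum_{M\in\varGamma_\infty\backslash\varGamma}
|\det(CZ+C')|^{-2s},$$
where $(C,C')$ is the lower half of $M$. We quote the following from the theory of
Eisenstein series (\cite{La}, \cite[\S19, Theorem 19.7]{Sh1}). The series
converges for ${\rm Re}(s)>m$. The function $(s-m)E(Z,s)$ extends holomorphically
to a neighbourhood of $s=m$, where it is slowly increasing in $Z$ uniformly in $s$.
Its value at $s=m$ is a constant $\rho$. This constant is known as well, and we
recall how it is found.

\begin{lemma}\label{eis}
We have
$\displaystyle\rho=\frac{2^{m(1-m)-1}\pi^{m^2}}{v\,\Gamma_m(m)\,\Delta}
\prod_{i=2}^mL(i,\chi^{i-1})$.
\end{lemma}

\begin{proof}
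Let $E_r(Y,s)$ be the mean value over $X\in\Her_m(\C)/\Her_m(\OO)$ of the part of
$E(Z,s)$ with ${\rm rank}\,C=r$. For such a term, $|\det(CZ+C')|$ is a constant
times $|\det(Z[u]+S)|$, where $u$ is an $m\times r$ matrix over $K$ of rank $r$ and
$S\in\Her_r(K)$. Its translates under $\Her_m(\OO)$ together contribute to $E_r$ a
multiple, independent of $Y$, of
$$(\det Y)^s\int_{\Her_r(\C)}|\det(X+\sqrt{-1}Y[u])|^{-2s}\,dX.$$
Hence $E_r$ is homogeneous in $Y$ of degree $ms-2rs+r^2$. At $s=m$ these degrees
are the distinct numbers $(m-r)^2$. Since $\rho$ is homogeneous of degree $0$, it
is the residue of $E_m$.

The cosets with $\det C\ne0$ correspond bijectively to the matrices
$S=C^{-1}C'\in\Her_m(K)$, and $|\det C|=\mu(S):=\prod_p\mu_p(S)$. Indeed, given
$S$, consider the lattice of rows $x\in\OO^m$ with $xS\in\OO^m$. Its index ideal in
$\OO^m$ is stable under conjugation and has norm $\mu(S)^2$, so it is $\mu(S)\OO$.
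The lattice is therefore free, say $\OO^mC$. The pair $(C,CS)$ is primitive and
$C(CS)^*$ is Hermitian, so it extends to an element of $\varGamma$ as in the
symplectic case. Thus
$$E_m(1_m,s)=v^{-1}\prod_pb_p(0,2s)
\int_{\Her_m(\C)}|\det(X+\sqrt{-1}\,1_m)|^{-2s}\,dX.$$
By \eqref{S2} the product has residue
$(2\Delta)^{-1}\prod_{i=2}^mL(i,\chi^{i-1})$ at $s=m$. By \eqref{gamma},
$\Gamma_m(m)\det(1_m-\sqrt{-1}X)^{-m}$ is the Fourier transform of the restriction
of $e^{-\tr Y}$ to $Y>0$. The Plancherel constant for the kernel
$e^{\sqrt{-1}\tr(XY)}$ is $2^m\pi^{m^2}$, so at $s=m$ the integral equals
$2^{m-m^2}\pi^{m^2}/\Gamma_m(m)$.
\end{proof}

For a cusp form $F(Z)=\sum_{T\in\LL^+}a_F(T){\bf e}(\tr(TZ))$ of weight $\kappa$
and character $\det^{-\kappa/2}$, put
$$R(s,F)=\sum_{T\in\LL^+/SL_m(\OO)}\frac{|a_F(T)|^2}{e^*(T)(\det T)^s},$$
where $e^*(T)$ is the order of the stabilizer of $T$ in $SL_m(\OO)$.

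\begin{proposition}\label{RS}
The series $R(s,F)$ converges for $s>\kappa$, and
$$\lim_{s\to\kappa+}(s-\kappa)R(s,F)=R_m\langle F,F\rangle,$$
where
$$R_m=\frac{2^{m\kappa+m-1}\prod_{i=2}^mL(i,\chi^{i-1})}
{D^{m(m-1)/2}\,\Delta\,\prod_{i=1}^m\Gamma_\C(i)\Gamma_\C(i+l-1)}.$$
\end{proposition}

\begin{proof}
We unfold as in \cite[\S22]{Sh2}. Let $e(T)$ be the order of the stabilizer of $T$
in $GL_m(\OO)$, and put $w=\#\OO^*$. The kernel of the action of $GL_m(\OO)$ on the
cone $Y>0$ has order $w$, so by \eqref{gamma} we have, for $s>\kappa$,
\begin{align*}
&\int_{\varGamma\backslash{\mathfrak H}_m}
|F(Z)|^2E(Z,s-\kappa+m)(\det Y)^{\kappa-2m}\,dXdY\\
&\qquad=v\int_{\{Y>0\}/GL_m(\OO)}\sum_{T\in\LL^+}
|a_F(T)|^2e^{-4\pi\tr(TY)}(\det Y)^{s-m}\,dY\\
&\qquad=v\,(4\pi)^{-ms}\Gamma_m(s)
\sum_{T\in\LL^+/GL_m(\OO)}\frac{w\,|a_F(T)|^2}{e(T)(\det T)^s}.
\end{align*}
The last sum is $R(s,F)$, because $[GL_m(\OO):SL_m(\OO)]=w$. The limit is therefore
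$\rho\,(4\pi)^{m\kappa}v^{-1}\Gamma_m(\kappa)^{-1}\langle F,F\rangle$. Now insert
Lemma \ref{eis} and the identity
\[
\prod_{i=1}^m\Gamma_\C(i)\Gamma_\C(i+l-1)
=2^{m-m\kappa}\pi^{-m\kappa-m^2}\Gamma_m(m)\Gamma_m(\kappa).\qedhere
\]
\end{proof}

\section{Reduction to local integrals}

We use the mass formula in the language of gauge forms \cite{We}, so that local
densities of individual matrices never appear. Regard $\Her_m(K)$ as the set of
rational points of an affine space over $\Q$. Let $dT$ be the translation invariant
form of top degree with value $1$ on a basis of $\LL$. It gives $\LL_p$ volume $1$.
For $x\ne0$ let $V_x$ be the smooth hypersurface $\gamma(T)=x$, with the gauge form
$\theta_x=dT/d\gamma$. For $x\in\Q_p^*$ put
$$\varphi_p(x)=\int_{V_x(\Q_p)\cap\LL_p}|W_p(T)|^2\,|\theta_x|_p.$$
By Fubini's theorem, $\varphi_p(x)\,dx$ is the image under $\gamma$ of the measure
$|W_p(T)|^2dT$ on $\LL_p$. We have $\varphi_p(x)=0$ for $x\notin\Z_p$.

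\begin{proposition}\label{mass}
Let $d$ be a positive integer and $x=(-1)^nd$. Then
$$\sum_{\substack{T\in\LL^+/SL_m(\OO)\\ \gamma(T)=x}}
\frac{\prod_p|W_p(T)|^2}{e^*(T)}=C_m\,d^{m-1}\prod_p\varphi_p(x),$$
where
$$C_m=2^{1-m}D^{(m-1)(3m+2)/4-nm}\prod_{i=2}^m\Gamma_\C(i)\zeta(i)L(i,\chi).$$
\end{proposition}

\begin{proof}
Let $G={\rm Res}_{K/\Q}SL_m$, let $T_0={\rm diag}(1,\dots,1,dD^{-n})$, and let
$G_0\subset G$ be the special unitary group of $T_0$. We use three classical facts.

(a) The positive definite elements of $V_x(\Q)$ form one $G(\Q)$-orbit, and
$V_x(\A_f)=G_0(\A_f)\backslash G(\A_f)$. Indeed, Hermitian spaces of given
dimension are classified by the determinant modulo norms, together with the
signature in the global case \cite[Chapter 10]{Sch}. Unimodular Hermitian lattices
of given rank are isometric when $p\nmid D$ \cite{J}. Finally, an isometry from
$T_0$ to an element of $V_x$ has determinant of norm $1$, and can be corrected by a
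diagonal automorphism of $T_0$ to have determinant $1$.

(b) $G(\A_f)=G(\Q)\,{\mathcal C}$ with ${\mathcal C}=\prod_pSL_m(\OO_p)$, by strong
approximation.

(c) The Tamagawa number of $G_0$ is $1$ \cite[Chapter IV]{We}.

Give $G$ the invariant gauge form $dg$ with value $1$ on a $\Z$-basis of
${\mathfrak{sl}}_m(\OO)$, and give $G_0$ the quotient form $dg/\theta_x$. Then
$$\vol({\mathcal C})=\prod_p\frac{\#SL_m(\OO/p\OO)}{p^{2(m^2-1)}}
=\prod_{i=2}^m\bigl(\zeta(i)L(i,\chi)\bigr)^{-1}.$$
Extend $W_p$ by zero outside $\LL_p$, and integrate $\prod_p|W_p(T_0[g_p])|^2$ over
$G_0(\Q)\backslash G(\A_f)$. By (a) and (b), the double cosets
$G_0(\Q)g\,{\mathcal C}$ correspond to the $SL_m(\OO)$-classes of positive definite
$T\in V_x(\Q)$, and the one belonging to $T$ has volume $\vol({\mathcal C})/e^*(T)$
in the quotient. So the integral is $\vol({\mathcal C})$ times the sum in the
proposition. Integrating first over $G_0(\Q)\backslash G_0(\A_f)$, we see from (a)
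and (c) that it is also $\vol(G_0(\R))^{-1}\prod_p\varphi_p(x)$.

It remains to find $\vol(G_0(\R))$. Let $\nu$ be the Lebesgue measure on
$M_m(\C)$. Its image under $g\mapsto Y=g^*g$ is a multiple $c\,dY$, since both
measures transform in the same way under $GL_m(\C)$. Integrating $e^{-\tr Y}$ gives
$c=\pi^{m^2}/\Gamma_m(m)=\prod_{i=1}^m\pi^i/\Gamma(i)$. Put $z=\det g$ and
$y=\det Y=|z|^2$. The Lebesgue measure $dz$ on $\C$ has image $\pi\,dy$. Hence the
measure $\nu/dz$ on $SL_m(\C)$ has image $(c/\pi)\,dY/dy$ on the hypersurface
$y=1$. From the covolumes of $\OO$ and $\LL$ we get
$$|dg|_\infty=(2/\sqrt D)^{m^2-1}\,\nu/dz,\qquad
|\theta_x|_\infty=(2\sqrt D)^{m(m-1)/2}D^{-n}\,dY/dy.$$
The homothety carrying $y=1$ to $y=dD^{-n}$ multiplies $dY/dy$ by
$(dD^{-n})^{m-1}$. As the image of $|dg|_\infty$ under $g\mapsto T_0[g]$ is
$\vol(G_0(\R))\,|\theta_x|_\infty$, we obtain
\begin{align*}
\vol(G_0(\R))^{-1}
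&=\frac{\pi}{c}\,(\sqrt D/2)^{m^2-1}(2\sqrt D)^{m(m-1)/2}D^{-nm}d^{m-1}\\
&=2^{1-m}D^{(m-1)(3m+2)/4-nm}\,d^{m-1}\prod_{i=2}^m\Gamma_\C(i).\qedhere
\end{align*}
\end{proof}

For $Q\in{\mathcal Q}$ let $\omega_Q=\prod_p\omega_{Q,p}$ be the finite part of the
idele class character attached to $\chi_Q$. Since $\chi_Q\chi'_Q=\chi$, we have
\begin{equation}\label{omega}
\omega_{Q,p}(x)=\begin{cases}
\chi_Q(p)^{\ord_px}&\text{if }p\notin Q,\\
(-D,x)_p\,\chi'_Q(p)^{\ord_px}&\text{if }p\in Q,
\end{cases}
\end{equation}
and $\omega_Q(x)=\chi_Q({\rm sgn}\,x)$ for $x\in\Q^*$. For real $s\ge1$ put
$$H_p(s,Q)=(1-p^{-1})^{-1}\int_{\LL_p}
|W_p(T)|^2\,\omega_{Q,p}(\gamma(T))\,|\gamma(T)|_p^{s-1}\,dT,$$
where we disregard the null set $\det T=0$. In Section 5, which uses only this
definition, we shall see that the integral converges absolutely for $s\ge1$, and
that
$$H(s,Q)=\prod_pH_p(s,Q)$$
converges absolutely for $s>1$.

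\begin{theorem}\label{euler}
For $s>\kappa$ we have
$$R(s,I_m(f))=C_mD^{ns}\sum_{Q\in{\mathcal Q}}\chi_Q((-1)^n)\,H(s-\kappa+1,Q).$$
\end{theorem}

\begin{proof}
For $u\in\Z_p^*$ and $g\in GL_m(\OO_p)$, the map $T\mapsto uT[g]$ preserves
$\LL_p$, its measure and $W_p$, and it multiplies $\gamma$ by $u^mN(\det g)$, where
$N$ is the norm. So $\varphi_p$ is invariant under $U_p=(\Z_p^*)^mN(\OO_p^*)$. This
group is the kernel of $\chi_p$ if $m$ is even and $p\mid D$, and is $\Z_p^*$
otherwise. Thus the restrictions of the $\omega_Q$ $(Q\in{\mathcal Q})$ to
$\widehat\Z^*=\prod_p\Z_p^*$ run once through the characters of the finite group
$\widehat\Z^*/\prod_pU_p$.

For $x\in\A_f^*$ put $\varphi(x)=\prod_p\varphi_p(x_p)$. This converges, since for
$p\nmid D$ the value of $\varphi_p$ on $\Z_p^*$ is $1+O(p^{-2})$, by \eqref{small}
and \eqref{volumes} below. Put $\epsilon=(-1)^n$ and $\sigma=s-\kappa+1$. As
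$l-1=\kappa-m$, Proposition \ref{mass} gives
$$R(s,I_m(f))=C_mD^{ns}\sum_{d\ge1}\varphi(\epsilon d)\,d^{-\sigma}.$$
Every integral element of $\A_f^*$ is uniquely of the form $\epsilon du$ with a
positive integer $d$ and $u\in\widehat\Z^*$. If $d^*x$ is the Haar measure giving
$\widehat\Z^*$ volume $1$, it follows that
$$H(\sigma,Q)=\int_{\A_f^*}\varphi(x)\omega_Q(x)|x|^\sigma\,d^*x
=\chi_Q(\epsilon)\sum_{d\ge1}d^{-\sigma}
\int_{\widehat\Z^*}\varphi(\epsilon du)\,\omega_Q(u)\,d^*u.$$
All this converges absolutely, because $H(\sigma,\emptyset)<\infty$. Multiply by
$\chi_Q(\epsilon)$, sum over $Q$, and apply Fourier inversion on
$\widehat\Z^*/\prod_pU_p$.
\end{proof}

\section{Mean square of the local Siegel series}

\begin{theorem}\label{parseval}
For every prime $p$ we have
$$\int_{\LL_p}|W_p(T)|^2\,dT=\Delta_p^{-1}\prod_{i=1}^mL_p(i,f,\Ad,\chi^{i-1}).$$
\end{theorem}

\begin{proof}
As $\LL_p$ is the dual lattice of $\Her_m(\OO_p)$, the functions
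$T\mapsto{\bf e}_p(\tr(TS))$ with $S\in\Her_m(K_p)/\Her_m(\OO_p)$ are distinct
characters of the compact group $\LL_p$. They are therefore orthonormal. Put
$t=p^{-m}\alpha_p^{-2}$, and consider the finite sums
$$B_j(T)=\sum_{\mu_p(S)\le p^j}t^{\ord_p\mu_p(S)}\,{\bf e}_p(\tr(TS)).$$
By \eqref{Ram} the coefficient belonging to $S$ has absolute value $\mu_p(S)^{-m}$.
By \eqref{S2} the series $b_p(0,s)$ converges for $s>2m-1$. Hence $B_j$ converges
in $L^2(\LL_p)$, and the square of the norm of the limit is
$$\sum_S\mu_p(S)^{-2m}=b_p(0,2m)=\Delta_p^{-1}\prod_{i=1}^mL_p(i,\chi^{i-1}).$$
On the other hand, if $\det T\ne0$, then \eqref{S1} shows that $B_j(T)$ is equal to
$P\cdot F_p(T,t)$ for all large $j$, where
$$P=\prod_{i=1}^m(1-\chi^{i-1}(p)p^{i-1}t)
=\prod_{i=1}^m(1-\chi^{m-i}(p)\alpha_p^{-2}p^{-i}).$$
So the limit in $L^2$ equals $P\cdot F_p(T,t)$ almost everywhere. Since
$|W_p(T)|=|F_p(T,t)|$, the integral in question is
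$$\frac{b_p(0,2m)}{|P|^2}=\Delta_p^{-1}\prod_{i=1}^m
\frac{L_p(i,\chi^{i-1})}{|1-\chi^{m-i}(p)\alpha_p^{-2}p^{-i}|^2}.$$
As $\bar\alpha_p=\alpha_p^{-1}$, the $i$-th factor is $L_p(i,f,\Ad,\chi^{i-1})$ by
definition.
\end{proof}

From now on the implied constants depend only on $m$.

\begin{proposition}\label{estimate}
Let $Q\in{\mathcal Q}$. For every $p$ the integral $H_p(s,Q)$ converges absolutely
and is continuous for $s\ge1$. For $p\nmid D$ we have, uniformly in $s\ge1$,
$$H_p(s,Q)=1+\chi_Q(p)|\lambda_f(p)|^2p^{-s}+O(p^{-2}).$$
\end{proposition}

\begin{proof}
The first assertion follows from Theorem \ref{parseval} by dominated convergence,
as $|\gamma(T)|_p\le1$.

Let $p\nmid D$, so that $\LL_p=\Her_m(\OO_p)$. Let $v_j$ be the volume of the
subset where $\ord_p\det T=j$. The number of invertible Hermitian matrices of size
$r$ over $\OO/p\OO$ is
$$N_r=p^{r^2}\prod_{i=1}^r(1-\chi^{i-1}(p)p^{-i}),$$
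being $\#GL_r({\bf F}_p)$ for split $p$ and
$\#GL_r({\bf F}_{p^2})/\#U_r({\bf F}_p)$ for inert $p$. A Hermitian matrix of size
$m$ and corank one is given by its radical, for which there are
$\#{\bf P}^{m-1}(\OO/p\OO)=p^{2m-2}(1+O(p^{-1}))$ choices, and a non-degenerate
form on the quotient, for which there are $N_{m-1}$ choices. The differential of
$\det$ is non-zero at such a matrix, so the proportion of its lifts with
$\ord_p\det T=1$ is $1-p^{-1}$. A matrix of larger corank has no such lift.
Therefore
\begin{equation}\label{volumes}
v_0=1-p^{-1}+O(p^{-2}),\qquad v_1=p^{-1}+O(p^{-2}).
\end{equation}

By \eqref{small}, $W_p$ equals $1$ on the first of these two sets and
$\lambda_f(p)$ on the second. Together they contribute
$$v_0+v_1|\lambda_f(p)|^2=1+(|\lambda_f(p)|^2-1)p^{-1}+O(p^{-2})$$
to $\int_{\LL_p}|W_p|^2dT$. By Theorem \ref{parseval} the whole integral is
$L_p(1,f,\Ad)+O(p^{-2})$. This has the same expansion, because
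\begin{equation}\label{lambda}
|\lambda_f(p)|^2=2+\chi^{m-1}(p)(\alpha_p^2+\alpha_p^{-2}).
\end{equation}
Subtracting, we find
$$\int_{\ord_p\gamma(T)\ge2}|W_p(T)|^2\,dT=O(p^{-2}).$$
For every $s\ge1$ this bounds the corresponding part of the integral defining
$H_p(s,Q)$. Hence
$$(1-p^{-1})H_p(s,Q)=v_0+v_1\chi_Q(p)|\lambda_f(p)|^2p^{1-s}+O(p^{-2}),$$
and the assertion follows from \eqref{volumes}.
\end{proof}

\section{Proof of the main theorem}

\begin{lemma}\label{twist}
If $Q\in{\mathcal Q}$ and $f_Q=f$, then $H_p(s,Q)=H_p(s,\emptyset)$ for every $p$.
\end{lemma}

\begin{proof}
We may assume that $\omega_{Q,p}$ is non-trivial, and hence that $m$ is even. We
claim that $\delta=\alpha_p^2$ is $\pm1$, and that
$$\omega_{Q,p}(x)=(-D,x)_p\,\delta^{\ord_px}.$$
If $p\in Q$, then \eqref{fQ} gives $\alpha_p=\chi'_Q(p)\bar\alpha_p$, so that
$\delta=\chi'_Q(p)$. If $p\notin Q$, then $\chi_Q(p)=-1$, and \eqref{fQ} gives
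$\lambda_f(p)=0$. In this case $p\nmid D$, $\delta=-\chi(p)$ and
$(-D,x)_p=\chi(p)^{\ord_px}$. In both cases the claim follows from \eqref{omega}.

Now $\alpha_p=\delta\alpha_p^{-1}$, so the definition of $\widetilde F_p$ and
\eqref{S3} give
$$\delta^{\ord_p\gamma(T)}W_p(T)=\widetilde F_p(T,\alpha_p)
=(-D,\gamma(T))_p\,W_p(T).$$
Thus $\omega_{Q,p}(\gamma(T))=1$ whenever $W_p(T)\ne0$.
\end{proof}

\begin{proposition}\label{limit}
For $Q\in{\mathcal Q}$ we have
$$\lim_{s\to1+}(s-1)H(s,Q)=\begin{cases}
\Delta^{-1}\prod_{i=1}^mL(i,f,\Ad,\chi^{i-1})&\text{if }f_Q=f,\\
0&\text{if }f_Q\ne f.
\end{cases}$$
\end{proposition}

\begin{proof}
By Rankin's theorem (cf. \cite[\S2]{Sh0}), the series
$${\mathcal D}(s,Q)=\sum_{N\ge1}\lambda_{f_Q}(N)\overline{\lambda_f(N)}\,N^{-s}$$
has at most a simple pole at $s=1$, and the residue is a constant multiple of the
Petersson product $\langle f_Q,f\rangle$. Its Euler factor at $p$ has the form
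$(1-p^{-2s})\prod_{j=1}^4(1-\beta_jp^{-s})^{-1}$ if $p$ does not divide the level,
and $(1-\beta_1p^{-s})^{-1}$ if it does, with all $|\beta_j|=1$. In particular each
factor is continuous and non-zero for $s\ge1$.

Suppose that $f_Q\ne f$. Distinct primitive forms are orthogonal, so
${\mathcal D}(s,Q)$ is holomorphic at $s=1$. By \eqref{fQ} and Proposition
\ref{estimate}, the quotients $H_p(s,Q)/{\mathcal D}_p(s,Q)$ are continuous for
$s\ge1$, and are uniformly $1+O(p^{-2})$ for $p\nmid D$. Their product is therefore
continuous for $s\ge1$, and the limit is $0$.

Suppose that $f_Q=f$. By Lemma \ref{twist} we may take $Q=\emptyset$. Apart from
the factors at primes dividing the level, ${\mathcal D}(s,\emptyset)$ is
$\zeta(s)L(s,f,\Ad)/\zeta(2s)$. Hence $L(s,f,\Ad)$ is holomorphic at $s=1$. For
$s>1$ write
$$H(s,\emptyset)=\zeta(s)L(s,f,\Ad)\prod_ph_p(s),\qquad
h_p(s)=\frac{(1-p^{-s})H_p(s,\emptyset)}{L_p(s,f,\Ad)}.$$
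By Proposition \ref{estimate} and \eqref{lambda}, each $h_p$ is continuous for
$s\ge1$, and $h_p(s)=1+O(p^{-2})$ uniformly for $p\nmid D$. So the limit is
$L(1,f,\Ad)\prod_ph_p(1)$. Finally, Theorem \ref{parseval} gives
\[
h_p(1)=\Delta_p^{-1}\prod_{i=2}^mL_p(i,f,\Ad,\chi^{i-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{RS}, Theorem \ref{euler} and Proposition \ref{limit} give
$$R_m\langle I_m(f),I_m(f)\rangle
=C_mD^{n\kappa}\,\eta_n(f)\,\Delta^{-1}\prod_{i=1}^mL(i,f,\Ad,\chi^{i-1}).$$
Insert the values of $R_m$ and $C_m$, noting that
$\zeta(i)L(i,\chi)=L(i,\chi^{i-1})L(i,\chi^i)$. The factors $\Delta$ and
$\prod_{i=2}^mL(i,\chi^{i-1})$ cancel, and we are left with
$$\langle I_m(f),I_m(f)\rangle=2^aD^b\,\eta_n(f)
\prod_{i=1}^m\widetilde\Lambda(i,f,\Ad,\chi^{i-1})
\prod_{i=2}^m\widetilde\Lambda(i,\chi^i),$$
where
$$a=-m\kappa-2m+2,\qquad b=n(\kappa-m)+\frac{(m-1)(5m+2)}{4}.$$
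Recall that $\kappa=2k+2n$. For $m=2n$ we get
$$a=-4nk-4n^2-4n+2,\qquad b=2nk+5n^2-\frac{3n}{2}-\frac12,$$
which is (1). For $m=2n+1$ we have $\eta_n(f)=1$ and
$$a=-2(2n+1)k-4n^2-6n,\qquad b=2nk+5n^2+\frac{5n}{2},$$
which is (2).
\end{proof}

\end{document}
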